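\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{ex}{Example}
\newtheorem{obs}{Remark}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Z}{\mathbb{Z}}

\title[The cost of Young tableau bijections]{Augmenting paths in RSK and the cost of Young tableau bijections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pak and Vallejo showed that the RSK correspondence, jeu de taquin, the Sch\"utzenberger involution, tableau switching and the Littlewood--Richardson commuter reduce to one another. They also showed that on $k\times k$ arrays with $L$-bit entries each of them costs $O(k^3L)$ bit operations, and they left open whether this cost is optimal. We show that it is not. A randomized algorithm computes all these maps with $O(k^2L\log k+k^{O(1)})$ bit operations. This is within a factor $\log k$ of the length of the input once $L$ exceeds a fixed power of $k$, and a blocked version saves a power of $k$ whenever $L\ge k^{\varepsilon}$. For entries of $O(\log k)$ bits the problem remains open. The proof rests on two facts. Every linear piece of RSK can be evaluated with $O(k^2\log k)$ additions, and the Frank--Tardos weight reduction can be carried out in time nearly linear in the length of the weights.
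\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We determine, up to a logarithmic factor, the randomized bit complexity of the classical Young tableau bijections on arrays with long entries. The maps in question are the Robinson--Schensted--Knuth (RSK) correspondence, rectification by jeu de taquin, Sch\"utzenberger evacuation, the tableau switching of Benkart, Sottile and Stroomer \cite{BSS}, and the Littlewood--Richardson (LR) commuter. We call them \emph{the five maps}. The main tool is a restriction on the way in which two augmenting paths in Greene's theorem can meet and separate.

A tableau with at most $k$ rows and entries at most $k$ is encoded by its Gelfand--Tsetlin (GT) pattern, an array of $O(k^2)$ integers. In these coordinates the five maps are piecewise linear. Kirillov and Berenstein \cite{KB} wrote evacuation as a product of $O(k^3)$ elementary piecewise linear moves, and Henriques and Kamnitzer \cite{HK} obtained the LR commuter from $O(k^3)$ steps of the octahedron recurrence. Pak and Vallejo noted in \cite[Section 7]{PV05} that the cyclic symmetries of LR coefficients take $O(k^2)$ steps, whereas the known maps for the commutativity take $O(k^3)$.

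In \cite[Theorems 1 and 2]{PV10} they proved that the five maps are equivalent under reductions of linear cost, and that each can be computed at cost
\begin{equation}\label{eq:PV}
O(k^3L)
\end{equation}
when the entries of the array have $L$ bits. The input has only $O(k^2L)$ bits. They present the extra factor $k$ as the feature that separates these maps from most other bijections, and they point out that they prove no matching lower bound. Azenhas, Conflitti and Mamede \cite{ACM} added the conjugation symmetries of LR coefficients to the same class. For permutations of length $n$, Tiskin \cite{Tis} computes the Robinson--Schensted correspondence in time $O(n^{3/2}\log n)$. We know of no published improvement of \eqref{eq:PV}.

\subsection{Augmenting paths and our results}

By Greene's theorem \cite{Gre}, each entry of the GT pattern of the insertion tableau $P(X)$ of a matrix $X$ is the difference between the values of two optimal flows in a planar grid. When $X$ is generic, the two flows differ by a single path, which we call an \emph{augmenting path} of $X$. There are $k(k+1)/2$ such paths, and they describe the linear piece of $P$ at $X$. Our first result says that they overlap heavily. The terms are defined in Sections \ref{sec:prelim} and \ref{sec:paths}, and $k\ge2$ throughout.

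\begin{thm}[Theorem \ref{th:pieces}]\label{A}
Let $X$ be a generic real $k\times k$ matrix.

$(a)$ The augmenting paths of $X$ have at most $7k^2\ell$ distinct subpaths of length $\ell$, for every $\ell\ge1$.

$(b)$ The linear piece of $P$ at $X$ can be evaluated with $O(k^2\log k)$ additions and subtractions.

$(c)$ The map $P$ has at most $k^{O(k^2)}$ linear pieces.
\end{thm}

The description by elementary moves gives $O(k^3)$ in $(b)$ and $2^{O(k^3)}$ in $(c)$. To turn $(b)$ into an algorithm, one has to find the right linear piece without comparing $k^3$ long numbers. This is done by Theorem \ref{C} below, and it leads to the main result.

\begin{thm}[Main Theorem]\label{B}
There is an absolute constant $\gamma\ge1$ such that each of the five maps, on inputs of size $(k,L)$, is computed by a randomized algorithm with
\[
O(k^2L\log k+k^{\gamma})
\]
bit operations and error probability at most $2^{-k}$.
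\end{thm}

For $L\ge k^{\gamma}$ this is optimal up to the factor $\log k$, because the input alone has $\Theta(k^2L)$ bits. For shorter entries we apply the theorem to blocks.

\begin{cor}\label{cor:block}
Let $\delta=1/(2\gamma)$. If $L\ge(2\log_2k)^{\gamma}$, then each of the five maps is computed with
\[
O(k^2L\log k+k^3L^{1-\delta})
\]
bit operations and error probability at most $1/k$. In particular, for each fixed $\varepsilon>0$, the bound \eqref{eq:PV} can be improved by a power of $k$ in the range $L\ge k^{\varepsilon}$.
\end{cor}

The LR commuter in these statements is the switching commuter $\rho_1$ of \cite{PV10}. Danilov and Koshevoi \cite{DK} proved that it coincides with $\rho_2$ and with the Henriques--Kamnitzer commuter, and Azenhas \cite{Aze} proved that it coincides with the commuter $\rho_3$ defined by internal insertion. The same bounds therefore hold for all of them.

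The results have two limitations. First, they give nothing when $L=O(\log k)$, and so nothing for permutations. Second, the algorithm is randomized and inspects the binary digits of the entries. It does not yield a subcubic circuit over $\max$, $+$ and $-$ that is valid for all inputs at once.

\subsection{The Frank--Tardos weight reduction on long inputs}

Frank and Tardos \cite{FT} showed that a rational vector can be replaced, in polynomial time, by a short integer vector on which all small integer linear forms have the same signs. Bentert, van Bevern, Fluschnik, Nichterlein and Niedermeier \cite[Section 6]{BBFNN} ask whether this can be done in quadratic or even linear time. We obtain nearly linear time, with randomization, when the weights are long compared with the other parameters.

\begin{thm}[Section \ref{sec:FT}]\label{C}
Let $s\ge\max(N,2)$ be an integer, and let $x\in\Z^N$ have entries of at most $L$ bits. With $O(NL\log s)+s^{O(1)}$ bit operations and error probability at most $2^{-s}$, one can compute $\hat x\in\Z^N$, with entries of $s^{O(1)}$ bits, such that
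\[
\sgn(c\cdot\hat x)=\sgn(c\cdot x)\quad\text{for all $c\in\Z^N$ with $\|c\|_1\le s$.}
\]
\end{thm}

\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes the model of computation, reduces the five maps to the insertion tableau, and states Greene's theorem in terms of flows. Section \ref{sec:paths} introduces the augmenting paths and proves the order condition, Proposition \ref{prop:order}. Theorem \ref{A} is deduced from it in Section \ref{sec:pieces}. Section \ref{sec:FT} proves Theorem \ref{C} and does not involve tableaux. Theorem \ref{B} and Corollary \ref{cor:block} are proved in Section \ref{sec:main}.

\section{Preliminary definitions}\label{sec:prelim}

\subsection{Young tableaux and cost}

We follow \cite{Ful} for tableaux and write $[n]=\{1,\dots,n\}$. A semistandard tableau $T$ of shape $\lambda/\mu$ on the alphabet $[n]$ is given by its GT pattern. This is the chain
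\[
\mu=\lambda^{(0)}\subseteq\lambda^{(1)}\subseteq\dots\subseteq\lambda^{(n)}=\lambda
\]
in which $\lambda^{(c)}/\mu$ is the shape occupied by the letters at most $c$. The shape is \emph{normal} if $\mu=\emptyset$. The Yamanouchi tableau $Y_\mu$ has shape $\mu$ and only the letter $i$ in row $i$.

The word of a nonnegative integer matrix $X=(x_{ij})$ of order $k$ is $w_1\cdots w_k$, where $w_i=1^{x_{i1}}\cdots k^{x_{ik}}$. Its Schensted insertion tableau is $P(X)$, and RSK sends $X$ to $(P(X),P(X^{t}))$.

When the shape of $T$ extends that of $S$ we write $S\cup T$ for the pair. We regard it as one tableau by placing the alphabet of $T$ after that of $S$. Switching is an involution $S\cup T\mapsto T'\cup S'$ such that $T'$ and $S'$ are Knuth equivalent to $T$ and $S$. If $S$ or $T$ is itself a union, switching can be done in stages \cite{BSS}. For an LR tableau $T$ of shape $\lambda/\mu$ and content $\nu$, the commuter is defined by $Y_\mu\cup T\mapsto Y_\nu\cup\rho_1(T)$.

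\begin{defi}
An input has \emph{size} $(k,L)$ if it is a $k\times k$ matrix, or consists of one or two tableaux with at most $k$ rows on the alphabet $[k]$, and all the integers that encode it have at most $L$ bits.
\end{defi}

We count bit operations on a random access machine. Adding two $h$-bit integers costs $O(h)$. Reading $h$ consecutive bits of a stored integer costs $O(h)$ plus the length of their address. Two $w$-bit integers can be multiplied at cost $O(w\log w)$ \cite{HH}, so an $h$-bit integer and a $w$-bit integer, with $h\ge w\ge2$, can be multiplied at cost $O(h\log w)$. Our randomized algorithms always halt within the stated bound.

\subsection{Reductions between the five maps}

The Bender--Knuth involution $\sigma_c$ changes only $\lambda^{(c)}$, by the rule
\begin{equation}\label{eq:BK}
\lambda^{(c)}_r\longmapsto\min\bigl(\lambda^{(c+1)}_r,\lambda^{(c-1)}_{r-1}\bigr)+\max\bigl(\lambda^{(c-1)}_r,\lambda^{(c+1)}_{r+1}\bigr)-\lambda^{(c)}_r ,
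\end{equation}
where terms that refer to nonexistent rows are omitted. If $S$ and $T$ have alphabets $[p]$ and $[q]$, then switching acts on $S\cup T$ as
\begin{equation}\label{eq:switch}
\zeta_{p,q}=(\sigma_q\cdots\sigma_{p+q-1})\cdots(\sigma_2\cdots\sigma_{p+1})(\sigma_1\cdots\sigma_p).
\end{equation}
On normal shapes one also has
\begin{equation}\label{eq:evac}
\zeta_{p,q}=\xi_q\,\xi_{p+q}\,\xi_p ,
\end{equation}
where $\xi_n$ is the evacuation of the subtableau of letters at most $n$. See \cite[Section 3.1]{PV10} for these three formulas.

The following reductions are among those of Pak and Vallejo. We recall them because we need to control $k$ and $L$ separately.

\begin{lem}\label{lem:red}
Consider one of the five maps on an input of size $(k,L)$. Apart from $O(k^2)$ additions, subtractions and copies, it can be computed in either of the following ways.

$(a)$ By at most six evaluations of $P$, on matrices of order between $k$ and $3k$ with entries of at most $L$ bits.

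$(b)$ By at most two switchings, on inputs of size $(k,L+O(\log k))$.
\end{lem}

\begin{proof}
$(a)$ RSK consists of two evaluations of $P$. Given a tableau $T$, let the rows of the square matrix $X$ be the contents of the rows of $T$, read from bottom to top and padded with zero rows. The rectification of $T$ is $P(X)$. If $T$ has normal shape, its evacuation is the insertion tableau of $X$ rotated by a half turn \cite[Appendix A.1]{Ful}.

By \eqref{eq:evac}, a switching of normal shape takes three evacuations. This covers the LR commuter. Now let $S\cup T$ have inner shape $\mu$, and let $T'\cup S'$ be the required result. Switching $Y_\mu\cup S$ with $T$ can be done in the stages
\[
Y_\mu\cup S\cup T\longmapsto Y_\mu\cup T'\cup S'\longmapsto T''\cup Y'\cup S' .
\]
So one switching of normal shape gives $T''$, $Y'$ and $S'$. A second one, applied to $T''\cup Y'$, gives $T'$.

$(b)$ Switching $Y_\mu\cup T$ gives the rectification of $T$, and also the LR commuter. The tableau $P(X)$ is the rectification of the skew tableau whose rows, from bottom to top, are $w_1,\dots,w_k$, placed in disjoint consecutive sets of columns. Evacuation and RSK take one and two evaluations of $P$, on matrices of order $k$.
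\end{proof}

\subsection{Greene's theorem and flows}

Let $X$ be a nonnegative integer matrix of order $k$, and let $(\lambda^{(c)})$ be the GT pattern of $P(X)$. Greene's theorem \cite{Gre}, in the lattice path form given in \cite{NY}, states that for $1\le r\le c\le k$
\begin{equation}\label{eq:greene}
\lambda^{(c)}_1+\dots+\lambda^{(c)}_r=\max\sum_{(i,j)\in\pi_1\cup\dots\cup\pi_r}x_{ij}.
\end{equation}
The maximum is over disjoint paths $\pi_1,\dots,\pi_r$ of cells, with steps down and to the right, where $\pi_a$ goes from $(1,a)$ to $(k,c-r+a)$. For $r>c$ one has $\lambda^{(c)}_r=0$. Formula \eqref{eq:greene} extends $P$ to a piecewise linear map on all real matrices. A \emph{linear piece} of $P$ is a linear map that agrees with $P$ on a nonempty open set.

\begin{defi}
The network $\Gamma$ has \emph{inner vertices} $(i,j)^-$ and $(i,j)^+$, for $i,j\in[k]$, and \emph{terminals} $s_j$ and $t_j$, for $j\in[k]$. It has three kinds of arcs:
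\begin{itemize}
\item the \emph{cell arcs} $(i,j)^-\to(i,j)^+$, of weight $x_{ij}$;
\item the arcs $(i,j)^+\to(i+1,j)^-$ for $i<k$, and $(i,j)^+\to(i,j+1)^-$ for $j<k$, of weight $0$;
\item the \emph{terminal arcs} $s_j\to(1,j)^-$ and $(k,j)^+\to t_j$, of weight $0$.
\end{itemize}
\end{defi}

There are $3k^2$ arcs, and every vertex has degree at most three. Place $(i,j)^-$ in the upper left and $(i,j)^+$ in the lower right of the cell $(i,j)$. This embeds $\Gamma$ in a disc, with $s_1,\dots,s_k,t_k,\dots,t_1$ in this cyclic order on the boundary.

From now on, paths and cycles in $\Gamma$ are simple and may traverse arcs in either direction. We identify a path or cycle with the function that is $1$ on its forward arcs, $-1$ on its backward arcs and $0$ elsewhere. The weight $\wt_X(f)$ of a function $f$ on the arcs is the sum of $f(e)$ times the weight of $e$.

A \emph{flow} is a function from the arcs to $[0,1]$ that is conserved at every inner vertex. Its \emph{boundary values} are its values on the terminal arcs. A flow is \emph{optimal} if it has maximum weight among the flows with the same boundary values. Integer flows are the same thing as families of disjoint lattice paths from the top row to the bottom row. By the integrality theorem for network flows, every flow is a convex combination of integer flows. Hence a family attaining the maximum in \eqref{eq:greene} is an optimal flow. We denote such a flow by $F_{r,c}$ and put $F_{0,c}=0$. Thus
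\begin{equation}\label{eq:diff}
\lambda^{(c)}_r=\wt_X(F_{r,c}-F_{r-1,c}).
\end{equation}

\begin{defi}
A real matrix $X$ is \emph{generic} if no nontrivial linear combination of its entries with coefficients in $\{0,1,-1\}$ vanishes.
\end{defi}

The arcs other than the cell arcs form a forest, made of zigzag paths along the antidiagonals together with pendant terminal arcs. So every cycle of $\Gamma$ contains a cell arc, and it has nonzero weight when $X$ is generic.

\section{Augmenting paths and the order condition}\label{sec:paths}

In this section $X$ is generic.

\subsection{The difference of two optimal flows}

For flows $f$ and $f'$, let $D(f,f')$ be the directed graph that contains each arc $e$ with $f'(e)>f(e)$, and the reverse of each arc $e$ with $f'(e)<f(e)$. By conservation, an inner vertex has an incoming edge in $D(f,f')$ if and only if it has an outgoing one.

\begin{lem}\label{lem:acyclic}
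Let $f$ and $f'$ be optimal flows, possibly with different boundary values. Let $W$ be a set of arcs on which $f=f'=\frac12$. Then there is no cycle in $\Gamma$ each of whose steps either follows an edge of $D(f,f')$ or traverses an arc of $W$. In particular, $D(f,f')$ is acyclic.
\end{lem}

\begin{proof}
Let $C$ be such a cycle. It contains no terminal arc. For small $\epsilon>0$, both $f+\epsilon C$ and $f'-\epsilon C$ are flows, with the boundary values of $f$ and $f'$ respectively. Optimality gives $\wt_X(C)\le0$ and $\wt_X(C)\ge0$, which contradicts genericity.
\end{proof}

It follows that an optimal flow is determined by its boundary values. In particular, $F_{r,c}$ is unique.

\begin{lem}\label{lem:aug}
Let $1\le r\le c\le k$.

$(a)$ The difference $\alpha_{r,c}:=F_{r,c}-F_{r-1,c}$ is a path from $s_r$ to $t_{c-r+1}$.

$(b)$ The flow $H_{r,c}:=\frac12(F_{r,c}+F_{r-1,c})$ is optimal. It equals $\frac12$ on the arcs of $\alpha_{r,c}$, and $0$ or $1$ on all other arcs.
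\end{lem}

\begin{proof}
$(a)$ In $D(F_{r-1,c},F_{r,c})$ every inner vertex has equal indegree and outdegree. The only terminal edges are one leaving $s_r$ and one entering $t_{c-r+1}$. So this graph decomposes into a directed path between these terminals and directed cycles. By Lemma \ref{lem:acyclic} there are no cycles.

$(b)$ Let $f$ have the boundary values of $H_{r,c}$, and write it as a convex combination of integer flows with positive coefficients. Each of these agrees with $f$ wherever $f$ is $0$ or $1$, and hence on all terminal arcs except those at $s_r$ and $t_{c-r+1}$. By conservation, each takes equal values on these two arcs. So each has the boundary values of $F_{r,c}$ or of $F_{r-1,c}$, and both kinds have total coefficient $\frac12$. Therefore $\wt_X(f)\le\wt_X(H_{r,c})$. The last assertion is clear.
\end{proof}

\begin{defi}
The paths $\alpha_{r,c}$, for $1\le r\le c\le k$, are the \emph{augmenting paths} of $X$.
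\end{defi}

The flows $F_{r,c}$ do not change in a neighbourhood of $X$. By \eqref{eq:diff}, the linear piece of $P$ at $X$ is therefore
\begin{equation}\label{eq:piece}
Z\longmapsto\bigl(\wt_Z(\alpha_{r,c})\bigr)_{1\le r\le c\le k}.
\end{equation}

\begin{ex}\label{ex:three}
The matrix
\[
X=\begin{pmatrix}1&128&16\\2&8&4\\32&256&64\end{pmatrix}
\]
is generic. The flow $F_{1,3}$ passes through the central cell, $F_{2,3}$ covers every cell except the central one, and $F_{3,3}$ covers all cells. Listing the cell arcs in the order in which $\alpha_{1,3}$, $\alpha_{2,3}$ and $\alpha_{3,3}$ traverse them, we get
\begin{align*}
\lambda^{(3)}_1&=x_{11}+x_{12}+x_{22}+x_{32}+x_{33}=457,\\
\lambda^{(3)}_2&=x_{21}+x_{31}-x_{22}+x_{13}+x_{23}=46,\\
\lambda^{(3)}_3&=x_{22}=8.
\end{align*}
\end{ex}

Call a terminal a \emph{start} of $D(f,f')$ if an edge of this graph leaves it, and an \emph{end} if an edge enters it. The next lemma is a form of the weak separation of Leclerc and Zelevinsky \cite{LZ}.

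\begin{lem}\label{lem:boundary}
The ends of $D(H_{r,c},H_{r',c'})$ lie in an arc of the boundary circle that contains no start.
\end{lem}

\begin{proof}
Exchanging the two flows exchanges starts and ends, so we may assume $r\le r'$. Then no $s_j$ is an end. The value of $H_{r,c}$ at $t_j$ is the length of $[j-1,j]\cap I$, where $I=[c-r+\frac12,c]$. Let $I'$ be the corresponding interval for $(r',c')$. Then $t_j$ is an end or a start according as
\[
\bigl|[j-1,j]\cap(I'\setminus I)\bigr|-\bigl|[j-1,j]\cap(I\setminus I')\bigr|
\]
is positive or negative. If $I\subseteq I'$, no $t_j$ is a start. Otherwise, since $I'$ is at least as long as $I$, the set $I\setminus I'$ lies entirely on one side of $I'\setminus I$. In both cases no start lies between two ends in the sequence $t_1,\dots,t_k$.
\end{proof}

\subsection{The order condition}

For a vertex $u$ of degree three, let $\eta(u)=\pm1$ be its indegree minus its outdegree in $\Gamma$. Let $W$ be a path of positive length, and let $u$ be an endpoint of $W$ of degree three. In the cyclic order at $u$, one of the two edges outside $W$ is the neighbour of $W$ on the left, and the other is its neighbour on the right. Left and right refer to the direction of travel along $W$.

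\begin{defi}
The \emph{upper} edge at $u$ is the left one if $\eta(u)=-1$, and the right one if $\eta(u)=1$. The other is the \emph{lower} edge.
\end{defi}

\begin{prop}[Order condition]\label{prop:order}
Let $\alpha$ and $\alpha'$ be augmenting paths of $X$ that both traverse a path $W$ of positive length from $u$ to $v$. Suppose that they enter $u$ by different edges and leave $v$ by different edges. Then $\alpha$ uses the upper edge at $u$ if and only if it uses the upper edge at $v$.
\end{prop}

\begin{proof}
Let $H$ and $H'$ be the optimal flows attached to $\alpha$ and $\alpha'$ by Lemma \ref{lem:aug}$(b)$, and put $D=D(H,H')$. Since $\alpha$ and $\alpha'$ are simple, the four edges in the statement are distinct, and each has exactly one endpoint on $W$. On $W$ we have $H=H'=\frac12$. By conservation, $D$ has no edge at an interior vertex of $W$.

\smallskip
\textbf{Step 1.} \emph{The directions of the four edges in $D$.}

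Let $a$ and $a'$ be the edges by which $\alpha$ and $\alpha'$ enter $u$. For an edge $e$ at $u$, let $\varphi(e)$ and $\varphi'(e)$ be the signed amounts that $H$ and $H'$ carry into $u$ along $e$. Let $m(e)=\pm\frac12$ be the amount that corresponds to the flow value $\frac12$. The three numbers $m(e)$ add up to $\eta(u)/2$.

The function $\varphi$ agrees with $m$ on $a$ and on the edge of $W$, and its three values add up to zero. Hence $\varphi(a')=m(a')-\eta(u)/2$. In the same way, $\varphi'(a')=m(a')$ and $\varphi'(a)=m(a)-\eta(u)/2$. So
\[
\varphi'(a)-\varphi(a)=-\eta(u)/2,\qquad \varphi'(a')-\varphi(a')=\eta(u)/2 .
\]
Thus one of $a$, $a'$ enters $u$ in $D$ and the other leaves it, and $a$ enters exactly when $\eta(u)=-1$. Equivalently, the left edge at $u$ enters $u$ in $D$ if and only if $\alpha$ uses the upper edge at $u$. The same computation gives the same statement at $v$.

\smallskip
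\textbf{Step 2.} \emph{A plane acyclic graph.}

Contract $W$ to a point $z$. By Lemma \ref{lem:acyclic}, $D$ remains acyclic. Outside the disc add a vertex $A$ with an edge to every start, and a vertex $B$ with an edge from every end. By Lemma \ref{lem:boundary} this can be done without crossings. We obtain a plane acyclic graph in which every edge lies on a directed path from $A$ to $B$.

\smallskip
\textbf{Step 3.} \emph{The edges at $z$ cannot alternate.}

Suppose that $\alpha$ uses the upper edge at exactly one of $u$ and $v$. The cyclic order of the edges at $z$ is: left at $u$, left at $v$, right at $v$, right at $u$. By Step 1 they are alternately incoming and outgoing. This contradicts a known property of plane acyclic graphs with one source and one sink \cite{TT}, whose short proof we recall.

Extend the two outgoing edges to directed paths ending at $B$. Stop both at the first vertex of the first path, other than $z$, that lies on the second. This gives a simple closed curve $J$, all of whose vertices can be reached from $z$. The two incoming edges arrive at $z$ from different sides of $J$. Extend them backwards to directed paths from $A$. By acyclicity, neither of these meets $J$ before $z$. So $A$ lies on both sides of $J$, which is impossible.
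\end{proof}

\begin{ex}
In Example \ref{ex:three}, the paths $\alpha_{1,3}$ and $\alpha_{3,3}$ share the path $W$ that runs down from $u=(1,2)^+$ to $v=(3,2)^-$. Here $\eta(u)=-1$ and $\eta(v)=1$. As seen when travelling down $W$, the path $\alpha_{1,3}$ enters from the right and leaves to the left. So it uses the lower edge at both ends, and $\alpha_{3,3}$ uses the upper edge at both ends.
\end{ex}

\section{Short programs for the linear pieces of RSK}\label{sec:pieces}

A \emph{step} is an arc of $\Gamma$ together with a direction of traversal. We regard the augmenting paths as words in the steps, and call their nonempty contiguous subwords \emph{factors}. Let $d(\ell)$ be the number of distinct factors of length $\ell$. Put $K=k(k+1)/2\le k^2$.

Proposition \ref{prop:order} has the form of the order condition satisfied by the languages of interval exchanges \cite{FZ}. We deduce the bound on $d(\ell)$ from it by Cassaigne's second difference formula \cite{Cas}. It is known that words with few factors have small grammars \cite{KNP}. For simple paths there is a direct argument, which uses the random priorities of Seidel and Aragon \cite{SA}.

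\begin{thm}[Theorem \ref{A}]\label{th:pieces}
Let $X$ be a generic real $k\times k$ matrix.

$(a)$ One has $d(\ell)\le7k^2\ell$ for all $\ell\ge1$.

$(b)$ The linear map \eqref{eq:piece} is computed by a straight-line program with at most $2k^2+32k^2\ln(2k^2)$ additions and subtractions. Every intermediate value is a combination of the entries of $Z$ with coefficients in $\{0,1,-1\}$. The program can be constructed from the augmenting paths deterministically, in time $k^{O(1)}$.

$(c)$ The map $P$ has at most $(k^2+1)^{12k^2}$ linear pieces.
\end{thm}

\begin{proof}
$(a)$ For a factor $W$, let $l(W)$, $r(W)$ and $b(W)$ be the numbers of factors of the form $aW$, $Wa'$ and $aWa'$ respectively, where $a$ and $a'$ are steps. Then, for $\ell\ge1$,
\begin{equation}\label{eq:cassaigne}
d(\ell+2)-2d(\ell+1)+d(\ell)=\sum_{|W|=\ell}\bigl(b(W)-l(W)-r(W)+1\bigr).
\end{equation}
We bound each term according to the endpoints of $W$.

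If neither endpoint is a terminal, then $l(W),r(W)\in\{1,2\}$ and $b(W)\le l(W)r(W)$. When $l(W)=r(W)=2$, Proposition \ref{prop:order} shows that the extensions (upper, lower) and (lower, upper) do not both occur, so $b(W)\le3$. In every case the term is at most $0$.

If exactly one endpoint is a terminal, then $b(W)=0$ and $l(W)+r(W)\ge1$, so the term is again at most $0$. If both are terminals, then $W$ is a whole augmenting path and the term is $1$.

Summing \eqref{eq:cassaigne} over $\ell$ gives $d(\ell+1)-d(\ell)\le d(2)-d(1)+K$. Now $d(1)\le6k^2$ and $d(2)\le2d(1)$. Hence $d(\ell+1)-d(\ell)\le7k^2$, and $(a)$ follows.

\smallskip
$(b)$ Give the terminal arcs rank $+\infty$, and rank the other arcs by a uniformly random permutation. Call a factor of length at least $3$ \emph{marked} if its first and last arcs both have higher rank than all its other arcs. Let $\omega(W)$ be the $Z$-weight of $W$ with its first and last steps removed, so that $\omega(W)=0$ when $|W|=2$. Every augmenting path $\alpha$ is marked, and $\omega(\alpha)=\wt_Z(\alpha)$.

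Let $W$ be marked, and write $W=W'eW''$, where $e$ is the step of highest rank apart from the first and the last. Each of the factors $W'e$ and $eW''$ is marked or has length $2$, and
\[
\omega(W)=\omega(W'e)+\omega(eW'')+\wt_Z(e).
\]
Here $\wt_Z(e)$ is $0$, or an entry of $Z$ with a sign. Taking the marked factors in order of length, we compute all the numbers $\omega(W)$ with at most two operations each.

It remains to count the marked factors. The arcs of a factor are distinct, and its length $\ell$ is at most $2k^2+1$. A factor of length $\ell\ge3$ without terminal arcs is marked with probability $2/(\ell(\ell-1))$. One with exactly one terminal arc is marked with probability $1/(\ell-1)$, and there are at most $2K$ of these of each length. There are $K$ factors with two terminal arcs. By $(a)$, the expected number of marked factors is at most
\[
K+\sum_{\ell=3}^{2k^2+1}\frac{14k^2+2K}{\ell-1}\le k^2+16k^2\ln(2k^2).
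\]

To find a ranking that meets this bound, choose the arcs in decreasing order of rank. Given the choices made so far, the probability that a given factor is marked is $0$, $1$, $1/(\ell-1)$ or $2/(\ell(\ell-1))$, and one sees at once which. So the conditional expectation can be computed in polynomial time, and each choice can be made so that it does not increase.

\smallskip
$(c)$ Every linear piece has the form \eqref{eq:piece} for some generic $X$. It is determined by the set of augmenting paths, since $(r,c)$ can be read from the endpoints of $\alpha_{r,c}$.

For a path $W$, let $n(W)$ be the number of augmenting paths that contain $W$ as a factor. If neither endpoint of $W$ is a terminal, the numbers $n(aWa')$ form a table with at most two rows and two columns, whose margins are the numbers $n(aW)$ and $n(Wa')$. A table with one row or one column is determined by its margins. In a $2\times2$ table the margins determine the difference between the entries (upper, lower) and (lower, upper). By Proposition \ref{prop:order} one of these two nonnegative entries is zero, so the table is again determined.

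By induction on the length, the values of $n$ on paths of length $2$ determine its values on all longer paths, and hence the set of augmenting paths. There are at most $12k^2$ paths of length $2$, and $0\le n\le k^2$.
\end{proof}

\section{Weight reduction in nearly linear time}\label{sec:FT}

In this section we prove Theorem \ref{C}. We use the decomposition of Frank and Tardos \cite{FT}, but never compute its long remainders in full. As in Lehmer's version of the Euclidean algorithm \cite{Leh}, each step is determined from leading digits. The position of those digits is found with a random linear combination, in the manner of Freivalds \cite{Fre}.

After changing the signs of some coordinates we may assume $0\le x_i<2^L$. We write $\|\cdot\|$ for the maximum norm and put $Q=2^{N^2}(4s)^N$.

\subsection{Reduction steps}

\begin{defi}
A \emph{reduction step} for a nonzero $y\in\Z^N$ consists of an index $j$, an integer $q$ with $1\le q\le Q$, and a vector $v\in\Z^N$, such that
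\[
|y_j|\ge\tfrac12\|y\|,\qquad \Bigl\|\frac{q\,y}{|y_j|}-v\Bigr\|\le\frac1{2s}.
\]
Its \emph{remainder} is $y'=qy-|y_j|v$.
\end{defi}

\begin{lem}[after \cite{FT}]\label{lem:step}
A reduction step has the following properties.

$(a)$ One has $\|y'\|\le\|y\|$, and the support of $y'$ is strictly contained in that of $y$.

$(b)$ One has $\|v\|\le3Q$ and $y'=My$, where the rows of the integer matrix $M=qI-\sgn(y_j)\,v\,e_j^{t}$ have $\ell_1$-norm at most $4Q$.

$(c)$ Let $c\in\Z^N$ with $\|c\|_1\le s$. Then $\sgn(c\cdot y)$ equals $\sgn(c\cdot v)$ if $c\cdot v\ne0$, and $\sgn(c\cdot y')$ otherwise.
\end{lem}

\begin{proof}
By definition $\|y'\|\le|y_j|/(2s)$ and $\|v\|\le2Q+1$. If $y_i=0$ or $i=j$, then $qy_i/|y_j|$ is an integer. It must equal $v_i$, so $y'_i=0$. This gives $(a)$ and $(b)$. For $(c)$, we have $q\,(c\cdot y)=|y_j|\,(c\cdot v)+c\cdot y'$, where $c\cdot v$ is an integer and $|c\cdot y'|\le|y_j|/2$.
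\end{proof}

We use the following result of Lenstra, Lenstra and Lov\'asz \cite[Proposition 1.39]{LLL}. Given $\beta\in\mathbb{Q}^N$ and a rational $\epsilon\in(0,1)$, one can find in polynomial time $q\in\Z$ and $v\in\Z^N$ with $\|q\beta-v\|\le\epsilon$ and $1\le q\le2^{N(N+1)/4}\epsilon^{-N}$.

\begin{lem}\label{lem:approx}
Put $\theta=1/(24sQ)$. Let $y\ne0$, and suppose that $z\in\Z^N$ satisfies $\|z-2^{-p}y\|\le\theta\,\|2^{-p}y\|$ for some $p$. Then a reduction step for $y$, together with $\sgn(y_j)$, can be computed from $z$ in time polynomial in $s$ and the length of $z$.
\end{lem}

\begin{proof}
Put $h=\|2^{-p}y\|$ and choose $j$ with $|z_j|$ maximal. Then $|z_j|\ge(1-\theta)h$ and $2^{-p}|y_j|\ge(1-2\theta)h$. So both are at least $h/2$, and $z_j$ has the sign of $y_j$. It follows that
\[
\Bigl\|\frac{z}{|z_j|}-\frac{y}{|y_j|}\Bigr\|\le\frac{\theta h}{h/2}+\frac{h\cdot\theta h}{(h/2)^2}=6\theta .
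\]
Apply the result above with $\beta=z/|z_j|$ and $\epsilon=1/(4s)$. Then $q\le Q$, and the distance from $qy/|y_j|$ to $v$ is at most $1/(4s)+6\theta Q=1/(2s)$.
\end{proof}

\subsection{Reading a linear form through a window}

The next lemma shows that once a linear form in $x$ is known to be small, the high digits of $x$ need not be read again.

\begin{lem}\label{lem:window}
Let $a\in\Z^N$ and integers $w\ge2$ and $u\ge0$ be given, with $\|a\|_1\le2^w$ and $|a\cdot x|\le2^u$.

$(a)$ For $0\le p\le u$, the integer $z_p=\sum_ia_i\lfloor x_i/2^p\rfloor$ satisfies $|z_p-2^{-p}a\cdot x|\le2^w$, and $z_0=a\cdot x$. It can be computed at cost $O(N(u-p+w)\log w)$.

$(b)$ One can either establish that $a\cdot x=0$ and put $e=0$, or find an integer $e\ge1$ with $2^{e-2}\le|a\cdot x|\le2^{e+1}$. The cost is $O(N(u-e+2w)\log w)$.

These costs do not include the arithmetic on addresses and bit positions.
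\end{lem}

\begin{proof}
$(a)$ The estimate is clear, and it gives $|z_p|\le2^{u-p+w+1}$. So $z_p$ is determined by its residue modulo $2^h$, where $h=u-p+w+3$. This residue depends only on the $h$ bits of each $x_i$ that begin at position $p$. It takes $N$ multiplications of an $h$-bit integer by an integer of at most $w+1$ bits, and $N$ additions.

$(b)$ Compute $z_p$ for $p=\max(0,u-2^iw)$, with $i=0,1,2,\dots$, until $|z_p|\ge2^{w+1}$ or $p=0$. If the last value is $0$, then $a\cdot x=0$. Otherwise $|a\cdot x|$ lies between $\frac12\cdot2^p|z_p|$ and $\frac32\cdot2^p|z_p|$, and we let $e$ be $p$ plus the number of bits of $|z_p|$.

Suppose that $a\cdot x\neq0$ and that the search does not stop at $p$. Then $|a\cdot x|<2^{p+w+2}$, so $u-p<u-e+w+4$. The next window is at most twice as long. If $a\cdot x=0$, then trivially $u-p\le u-e$. In both cases the last value of $u-p$ is $O(u-e+2w)$. The windows grow geometrically, so the bound follows from $(a)$.
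\end{proof}

\subsection{Proof of Theorem \ref{C}}

Put $y^{(1)}=x$. As long as $y^{(t)}\ne0$, we shall find a reduction step for it, with vector $v^{(t)}$ and remainder $y^{(t+1)}$. By Lemma \ref{lem:step}$(a)$ there are $T\le N$ steps. Let $\|c\|_1\le s$. By Lemma \ref{lem:step}$(c)$, the sign of $c\cdot x$ is that of the first nonzero number among $c\cdot v^{(1)},\dots,c\cdot v^{(T)}$, and it is $0$ if there is none. These integers have absolute value at most $3sQ$. Hence
\[
\hat x=\sum_{t=1}^T(3sQ+1)^{T-t}\,v^{(t)}
\]
has the required properties. It remains to find the steps within the stated cost.

Put $R=2^{2s}$, and let $w$ be the least integer with $2^w\ge2^{3s}(4Q)^N$. Then $w=s^{O(1)}$. At the beginning of stage $t$ we hold
\begin{itemize}
\item an integer matrix $A_t$, with rows of $\ell_1$-norm at most $(4Q)^{t-1}$, such that $y^{(t)}=A_tx$;
\item an integer $U_{t-1}\ge0$ such that $\|y^{(t)}\|\le2^{U_{t-1}}$.
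\end{itemize}
Initially $A_1=I$ and $U_0=L$. Write $y=y^{(t)}$.

\smallskip
\textbf{Step 1.} \emph{We locate the leading digits of $y$.}

Choose $\rho$ uniformly from $[R]^N$. If $y\ne0$, fix all coordinates of $\rho$ except one at which $|y_i|$ is maximal. At most one value of that coordinate gives $|\rho\cdot y|<\|y\|/2$. Hence, with probability at least $1-1/R$,
\begin{equation}\label{eq:good}
\tfrac12\|y\|\le|\rho\cdot y|\le NR\,\|y\|\le2^{3s}\|y\| .
\end{equation}
If $y=0$, then \eqref{eq:good} is trivially true. Assume that it holds.

Apply Lemma \ref{lem:window}$(b)$ with $a=A_t^{t}\rho$, the transpose of $A_t$ applied to $\rho$, and with $u=U_{t-1}+3s$. Here $a\cdot x=\rho\cdot y$. If this number is $0$, then $y=0$; we put $U_t=2$ and stop. Otherwise we put $U_t=e+2$, and \eqref{eq:good} gives
\begin{equation}\label{eq:U}
2^{U_t-3s-4}\le\|y\|\le2^{U_t}.
\end{equation}
In both cases the cost is $O(N(U_{t-1}-U_t+4w)\log w)+s^{O(1)}$.

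\smallskip
\textbf{Step 2.} \emph{We find the reduction step.}

Put $w'=w+3s+4+\lceil\log_2(1/\theta)\rceil$ and $p=\max(0,U_t-w')$. Apply Lemma \ref{lem:window}$(a)$ to each row of $A_t$, with $u=U_t$. This gives a vector $z$ of length $s^{O(1)}$. If $p=0$, then $z=y$. Otherwise \eqref{eq:U} gives
\[
\|z-2^{-p}y\|\le2^w\le\theta\,\|2^{-p}y\| .
\]
Lemma \ref{lem:approx} now gives a reduction step and its matrix $M$. We put $A_{t+1}=MA_t$. By Lemma \ref{lem:step} and \eqref{eq:U}, the two conditions above hold for stage $t+1$. Step 2 costs $s^{O(1)}$.

\smallskip
The probability that \eqref{eq:good} fails at some stage is at most $N/R\le2^{-s}$. If it never fails, there are at most $N+1$ stages, and the costs of Step 1 telescope to
\[
O\bigl(N(L+4(N+1)w)\log w\bigr)+s^{O(1)}=O(NL\log s)+s^{O(1)} .
\]
The algorithm reads $s^{O(1)}\log(2L)$ windows. The arithmetic on their positions costs $s^{O(1)}\log^2(2L)=O(L)+s^{O(1)}$. A run that exceeds these bounds is aborted and counted as an error. This proves Theorem \ref{C}.\qed

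\section{Proof of the Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{lem:red}$(a)$, it suffices to compute $P(X)$ within the stated cost, with error probability at most $2^{-k-3}$, for a nonnegative integer matrix $X$ of size $(k,L)$. Regard $X$ as a vector with $N=k^2$ coordinates.

\smallskip
\textbf{Step 1.} \emph{We replace $X$ by a short generic matrix.}

Apply Theorem \ref{C} with $s=k^2+k+3$, and assume that its output $\hat X$ is correct. Let $E$ be a matrix with entries $1,2,4,\dots,2^{N-1}$, and put $X^*=2^N\hat X+E$. For every nonzero $c\in\{0,1,-1\}^N$ we have $0<|c\cdot E|<2^N$. Hence $X^*$ is generic, and
\begin{equation}\label{eq:transfer}
c\cdot X^*\ge0\ \Longrightarrow\ c\cdot\hat X\ge0\ \Longrightarrow\ c\cdot X\ge0 .
\end{equation}
This step costs $O(k^2L\log k)+k^{O(1)}$.

\smallskip
\textbf{Step 2.} \emph{We find the linear piece at $X^*$.}

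The entries of $X^*$ have $k^{O(1)}$ bits. So its flows $F_{r,c}$ can be found in time $k^{O(1)}$ by any polynomial algorithm for minimum cost flow. They give the augmenting paths $\alpha_{r,c}$ of $X^*$. From these we construct the program of Theorem \ref{th:pieces}$(b)$, again in time $k^{O(1)}$.

\smallskip
\textbf{Step 3.} \emph{We evaluate this piece at $X$.}

The weights of two integer flows differ by a linear form with coefficients in $\{0,1,-1\}$. By \eqref{eq:transfer}, each $F_{r,c}$ therefore also attains the maximum in \eqref{eq:greene} for $X$. By \eqref{eq:diff}, the GT pattern of $P(X)$ is
\[
\lambda^{(c)}_r=\wt_X(\alpha_{r,c}),\qquad1\le r\le c\le k .
\]
We obtain it by running the program on $X$. This takes $O(k^2\log k)$ additions and subtractions of integers of $L+O(\log k)$ bits.

\smallskip
The total cost is $O(k^2L\log k)+k^{O(1)}$. Only Step 1 can err, and it does so with probability at most $2^{-s}\le2^{-k-3}$.
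\end{proof}

For the corollary we need to cut a switching into small pieces.

\begin{lem}\label{lem:block}
Let $1\le b\le k$. A switching of size $(k,L)$ can be computed by at most $\lceil k/b\rceil^3$ switchings of size $(5b,L)$, together with the copying of their inputs and outputs.
\end{lem}

\begin{proof}
Divide both alphabets into intervals of at most $b$ letters. Switching in stages reduces the problem to $\lceil k/b\rceil^2$ switchings $\zeta_{p,q}$ with $p,q\le b$, on skew tableaux with at most $k$ rows.

In \eqref{eq:switch}, the $i$th involution applied in the $a$th bracket from the right is $\sigma_{a+p-i}$. Assign it to round $a+i-1$. Within one round the indices differ by at least $2$. Two involutions whose indices differ by at most $1$ keep their relative order, and any other two commute. So $\zeta_{p,q}$ can be carried out in $p+q-1<2b$ rounds.

By \eqref{eq:BK}, row $r$ of the GT pattern after a round depends only on rows $r-1$, $r$ and $r+1$ before it. Hence row $r$ of the result depends only on the rows of the input at distance less than $2b$ from $r$. Any set of consecutive rows of a skew tableau is again a skew tableau. To obtain $b$ consecutive rows of the result, it is therefore enough to switch the pair formed by these rows and up to $2b$ rows on either side. Doing this $\lceil k/b\rceil$ times gives all the rows.
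\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:block}]
Put $b=\lfloor L^{1/\gamma}\rfloor$, so that $b\ge\log_2k$. If $b\ge k$, then $k^\gamma\le L$ and Theorem \ref{B} gives the result.

Suppose $b<k$. By Lemmas \ref{lem:red}$(b)$ and \ref{lem:block}, the map is computed by at most $2\lceil k/b\rceil^3$ switchings of size $(5b,O(L))$. By Theorem \ref{B} their total cost is
\[
O\Bigl(\frac{k^3}{b^3}\bigl(b^2L\log(5b)+b^{\gamma}\bigr)\Bigr)=O\Bigl(\frac{k^3L\log(5b)}{b}\Bigr)=O(k^3L^{1-\delta}).
\]
The error probability is at most $2k^3\,2^{-5b}\le1/k$.
\end{proof}

\begin{obs}
Theorem \ref{A} holds whatever the length of the entries. Long entries are needed only to pay for finding the linear piece and its program. We do not know whether these can be found in time $O(k^{3-\varepsilon})$ when $L=O(\log k)$. That would remove the first limitation stated in the introduction.
\end{obs}

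\end{document}
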